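\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\aut}{\operatorname{aut}}

\begin{document}

\title[Hamiltonian flag bundles]{On the rational homotopy type of Hamiltonian flag bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to rational equivalence, the Hamiltonian bundles whose fibre is a monotone product of complete flag manifolds and projective spaces: they all come from the isometry group. In particular, the Hamiltonian group and the isometry group have the same image in the rational homotopy groups of the space of self-equivalences.
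\end{abstract}

\maketitle

\section{Introduction}

\subsection{General Background}

Gromov \cite{Gro} proved that the symplectomorphism groups of $\CP^2$, and of $S^2\times S^2$ with factors of equal area, retract onto the isometry groups. The second statement fails for unequal areas \cite{Gro,AM}. Equality of the areas means that the form is \emph{monotone}: after rescaling, $[\omega]=c_1$.

In higher dimensions much less is known about the Hamiltonian group $\Ham(M)$, and one compares it with the space $\aut(M)$ of self-maps homotopic to the identity. If $M$ is a coadjoint orbit on which a compact semisimple group $K$ acts with finite kernel, there are homomorphisms
\begin{equation}\label{three}
\pi_*(K)\otimes\Q\longrightarrow\pi_*(\Ham(M))\otimes\Q\longrightarrow\pi_*(\aut(M))\otimes\Q .
\end{equation}
K\k{e}dra and McDuff \cite{KM}, extending work of Reznikov \cite{Rez}, showed that the composite is injective. For a projective space it is bijective \cite{Sas}. In general the last group is much larger than the first, and the problem is to find the image of the second map. In other words, one asks which rational fibrations with fibre $M$ can be made Hamiltonian.

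The closest earlier result is due to Seidel \cite{Sei}. He used Gromov--Witten invariants of families to find obstructions for $\CP^m\times\CP^n$, chiefly when the two kinds of lines have the same area; see also L\^e and Ono \cite{LO}. To our knowledge the image has not been determined for the complete flag manifold of any simple group of rank at least two, nor for a monotone product $\CP^m\times\CP^n$ with $m\neq n$.

\subsection{Description of contents}

We solve this problem for the monotone form on
\[
M=G/T\times\CP^{m_1}\times\dots\times\CP^{m_s},
\]
where $G$ is any simply connected compact Lie group and $T$ is a maximal torus. The cases $G=1$ and $s=0$ are allowed. Write $M=K/L$ with $K=G\times\prod SU(m_a+1)$. For every Hamiltonian bundle $P\to B$ with fibre $M$ we construct canonical characteristic classes $H^*(BK;\Q)\to H^*(B;\Q)$ and an isomorphism of rings
\[
H^*(P;\Q)\cong H^*(B;\Q)\otimes_{H^*(BK;\Q)}H^*(BL;\Q)
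\]
(Theorem \ref{ring}). It follows that \emph{the first two groups in \eqref{three} have the same image in the third} (Theorem \ref{homotopy}). For complete flags in $\mathbb C^4$, for instance, the third group has dimension $25$ and the image has dimension $3$. The result is false for smooth bundles, and for suitable non-monotone forms (Example \ref{example}).

Our tool is the fibrewise quantum product, recalled in Section \ref{bundles}. It attaches to each class $A\in H_2(M)$ an operator $C_A$ on $H^*(P)$, which counts holomorphic spheres in the fibres. As in \cite{Sei}, we use the linearity of such counts over $H^*(B)$ to constrain the cup product. There are two main steps.

{\bf The Mori cone.} A family of almost complex structures may have holomorphic spheres in classes that contain no algebraic curve. We show that these classes contribute nothing: for \emph{any} Fano fibre, $C_A=0$ unless $A$ is positive on the ample cone (Theorem \ref{mori}). The proof rests on the hard Lefschetz theorem, as does Wi\'sniewski's proof that the Mori cone is constant in holomorphic families of Fano manifolds \cite{Wis}. We deduce a splitting theorem for product fibres (Theorem \ref{split}), which also applies to toric factors.

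{\bf Reflections.} For $G/T$ we show that the operators attached to the simple roots obey the Leibniz rule of the divided differences \cite{BGG}, even though $P$ is not known to fibre in spheres. This comes from a single quadratic relation. The special role of that relation in the ordinary quantum cohomology of $G/T$ is known from the work of Kim \cite{Kim} and Mare \cite{Mar}.

The last Section contains the main theorems and two applications. For $G/T$, the odd Reznikov classes vanish on all Hamiltonian bundles (Corollary \ref{kappa}). A torus acting effectively on $M$ by symplectomorphisms has dimension at most the rank of $K$ (Corollary \ref{torus}).

We prove nothing about the kernel of the second map in \eqref{three}. Our method also needs the cohomology of the fibre to be generated in degree two, so it does not reach general Grassmannians.

\tableofcontents

\section{Description of Hamiltonian bundles}\label{bundles}

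Cohomology has rational coefficients. In this Section and the next, $M$ is any Fano manifold of complex dimension $n$, with a K\"ahler form $\omega$ in the class $c_1=c_1(M)$. Then $M$ is simply connected and $H^2(M)$ is spanned by ample classes. We write $H_2(M)$ for integral homology modulo torsion.

\begin{defi}
A \emph{Hamiltonian bundle} is a bundle $\pi\colon P\to B$ over a connected base, with fibre $M$ and structure group $\Ham(M)=\Ham(M,\omega)$.
\end{defi}

The group $\Ham(M)$ is the identity component of the symplectomorphism group. Hence the homology and cohomology of each fibre are canonically those of $M$. For $h\in H^2(P)$ and $A\in H_2(M)$, we write $h(A)$ for the value on $A$ of the restriction of $h$.

The following example shows what has to be excluded.

\begin{exm}\label{example}
The manifold of complete flags in $\mathbb C^3$ is $\mathbb P(E_0)$, where $E_0$ is the quotient bundle of rank two on $\CP^2$. Its cohomology is
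\[
\Q[x,y]/(x^3,\ y^2+xy+x^2).
\]
Let $\varepsilon$ generate $H^2(S^2;\Z)$. Rationally $BU(2)$ is $K(\Q,2)\times K(\Q,4)$. So for some integer $N\neq0$ the bundle $E_0$ extends to a bundle $E$ on $S^2\times\CP^2$ with $c_1(E)=x$ and $c_2(E)=x^2+N\varepsilon x$. The smooth bundle $P=\mathbb P(E)\to S^2$ has
\[
H^*(P)=\Q[\varepsilon,x,y]/(\varepsilon^2,\ x^3,\ y^2+xy+x^2+N\varepsilon x).
\]
No lifts $x+a\varepsilon$, $y+b\varepsilon$ satisfy the two relations of the fibre. Indeed, the first forces $a=0$, and the second then requires $b(2y+x)=Nx$.

By the usual weak coupling construction, $P\to S^2$ is Hamiltonian for a symplectic form in which the fibres of $\mathbb P(E_0)\to\CP^2$ are small. Theorem \ref{ring} shows that it is not Hamiltonian for the monotone form, because $H^2(BK)=0$.
\end{exm}

Until Section \ref{main}, the base $B$ is a closed oriented manifold and the bundle is smooth. Put $R=H^*(B)$.

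\subsection{Filtration by the degree in the base}

The first Chern class $c\in H^2(P)$ of the vertical tangent bundle restricts to a K\"ahler class on $M$. By Blanchard's theorem \cite{Bla} (see also \cite{LM}), the restriction $H^*(P)\to H^*(M)$ is surjective. By the Leray--Hirsch theorem, homogeneous lifts of a basis of $H^*(M)$ form a basis of $H^*(P)$ over $R$. The finite filtration $F^p=R^{\geq p}\cdot H^*(P)$ therefore has quotients
\begin{equation}\label{gr}
F^p/F^{p+1}=R^p\otimes H^*(M).
\end{equation}

\subsection{The fibrewise quantum product}

Choose a generic family $(J_b)_{b\in B}$ of compatible almost complex structures on the fibres. For $A\neq0$ consider the pairs formed by a point $b$ and a simple $J_b$-holomorphic sphere of class $A$ with three marked points. Evaluation maps this space to $P^3$ as a pseudocycle of dimension $\dim P+2c_1(A)$. No virtual class is needed. Every non-constant sphere has positive Chern number, and the dimension counts of \cite{MS} for all strata are raised by the same number $\dim B$.

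By Poincar\'e duality on $P$, this pseudocycle defines a bilinear operation $(u,v)\mapsto(u*v)_A$ on $H^*(P)$ of degree $-2c_1(A)$. Put
\[
u*v=uv+\sum_{A\neq0}(u*v)_A\,q^A .
\]
This product was introduced in \cite{GK,AS} and constructed in \cite{Lu}; see also \cite{LO}. We use only its standard properties.

\begin{theorem}\label{axioms}
The following hold.
\begin{enumerate}
\item The sum is finite, and only classes with $c_1(A)>0$ occur.
\item The product is $R$-bilinear, associative and graded commutative, with unit $1$.
\item (Divisor axiom.) For $A\neq0$ there is an $R$-linear operator $C_A$ on $H^*(P)$, of degree $2-2c_1(A)$, such that
\[
h*u=hu+\sum_{A\ne0}h(A)\,C_A(u)\,q^A\qquad(h\in H^2(P)).
\]
\item Restriction to a fibre intertwines $C_A$ with the corresponding operator $C^M_A$ of the ordinary quantum cohomology of $M$.
\end{enumerate}
\end{theorem}

\begin{defi}
A class $A\neq0$ is \emph{active} if $C_A\neq0$.
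\end{defi}

We identify a cohomology class with the operator of cup product by it.

\begin{lemma}\label{commute}
Let $A\neq0$ and $h\in H^2(P)$ satisfy $h(A)=0$. Suppose that $h(A')=0$ whenever $A=A'+A''$ with $A'$ and $A''$ active. Then $h$ commutes with $C_A$.
\end{lemma}

\begin{proof}
We may assume that $A$ is active, so that $c(A)>0$. The coefficient of $q^A$ in the identity $h*(c*u)=c*(h*u)$ gives
\[
c(A)[h,C_A]-h(A)[c,C_A]+\sum_{A'+A''=A}\bigl(h(A')c(A'')-c(A')h(A'')\bigr)C_{A'}C_{A''}=0 .
\]
By hypothesis all terms after the first vanish.
\end{proof}

\subsection{Algebraic lemmas}

\begin{lemma}\label{lefschetz}
Let $h\in H^2(M)$ be ample. A homogeneous endomorphism $\theta$ of $H^*(M)$ which has negative degree and commutes with $h$ is zero.
\end{lemma}

\begin{proof}
Let $-d$ be the degree of $\theta$, and let $u$ be primitive of degree $k\leq n$. Then $h^{n-k+1}\theta(u)=\theta(h^{n-k+1}u)=0$. By hard Lefschetz, $h^{n-k+d}$ is injective on $H^{k-d}(M)$. Since $d\geq1$, we get $\theta(u)=0$. The primitive classes generate $H^*(M)$ over $\Q[h]$.
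\end{proof}

For a set $\Sigma$ of non-zero classes in $H_2(M)$, put
\[
Z_\Sigma(P)=\{u\in H^*(P): [u,C_A]=0\text{ for all }A\in\Sigma\}.
\]
This is a graded $R$-subalgebra. Define $Z_\Sigma(M)\subset H^*(M)$ in the same way, using the operators $C_A^M$.

\begin{lemma}\label{centralizer}
If homogeneous classes $u_1,\dots,u_N\in Z_\Sigma(P)$ restrict to a basis of $Z_\Sigma(M)$, then they form a basis of $Z_\Sigma(P)$ over $R$.
\end{lemma}

\begin{proof}
They are independent, being part of a Leray--Hirsch basis. Let $u\in Z_\Sigma(P)\cap F^p$. Write its image in \eqref{gr} as $\sum b_\nu\otimes v_\nu$, where $(b_\nu)$ is a basis of $R^p$. Let $A\in\Sigma$, and let $w\in H^*(P)$ have restriction $\bar w$. Reducing the equality $uC_A(w)=C_A(uw)$ modulo $F^{p+1}$ gives
\[
\sum_\nu b_\nu\otimes\bigl(v_\nu C^M_A(\bar w)-C^M_A(v_\nu\bar w)\bigr)=0 .
\]
As $\bar w$ is arbitrary, each $v_\nu$ lies in $Z_\Sigma(M)$. Subtracting from $u$ an $R$-linear combination of the $u_i$, we obtain an element of $Z_\Sigma(P)\cap F^{p+1}$. The filtration is finite, so after finitely many steps we reach zero.
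\end{proof}

\section{The operators $C_A$ for a Fano fibre}

\subsection{Active classes}

\begin{theorem}\label{mori}
If $A$ is active, then $h(A)>0$ for every ample class $h\in H^2(M)$.
\end{theorem}

\begin{proof}
Suppose not, and choose a counterexample $A$ for which the positive integer $c_1(A)$ is least. Some ample class is $\leq0$ on $A$, while the ample class $c_1$ is positive on $A$. On the segment between them there is a rational ample class $h$ with $h(A)=0$. Choose a lift to $H^2(P)$ and call it $h$ again.

If $A=A'+A''$ with both summands active, then both have smaller Chern number than $A$. So $h$ is positive on both, which is impossible. By Lemma \ref{commute}, $C_A$ commutes with $h$.

Let $p$ be the largest integer such that the image of $C_A$ lies in $F^p$. By $R$-linearity, $C_A(F^1)\subset F^{p+1}$. Hence $C_A$ induces a non-zero map
\[
\theta\colon H^*(M)\longrightarrow R^p\otimes H^*(M).
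\]
Its components with respect to a basis of $R^p$ commute with $h$ and have degree $2-2c_1(A)-p$. If $p>0$ this degree is negative, contradicting Lemma \ref{lefschetz}.

If $p=0$, then $\theta=C^M_A$. This operator can be computed with the integrable complex structure of $M$. There is no holomorphic stable map in the class $A$, because $A\neq0$ and the ample class $h$ vanishes on it. So $\theta=0$, again a contradiction.
\end{proof}

\subsection{Products}

\begin{defi}
A Fano manifold $M$ is \emph{admissible} if $H^*(M)$ is generated by $H^2(M)$, and the only classes which commute with all the $C^M_A$ are the constants.
\end{defi}

\begin{theorem}\label{split}
Let $M=M_0\times\dots\times M_s$ with admissible factors. Let $E_a\subset H^*(P)$ be the $R$-subalgebra generated by the lifts of the classes in $H^2(M_a)$. Then homogeneous elements of $E_a$ which restrict to a basis of $H^*(M_a)$ form a basis of $E_a$ over $R$, and
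\[
H^*(P)\cong E_0\otimes_R\dots\otimes_RE_s
\]
as $R$-algebras.
\end{theorem}

\begin{proof}
Fix $a$, and let $\Sigma$ be the set of non-zero classes which lie in $H_2(M_b)$ for some $b\neq a$. Suppose that $A\in\Sigma$ is a sum $A'+A''$ of active classes. An ample class $h$ on $M_a$ is a limit of ample classes on $M$. By Theorem \ref{mori} it is $\geq0$ on $A'$ and on $A''$, so it vanishes on both. Ample classes span $H^2(M_a)$, and Lemma \ref{commute} gives $E_a\subset Z_\Sigma(P)$.

Holomorphic spheres in $M$ of class $A\in H_2(M_b)$ are constant in the other factors. So $C^M_A$ is the tensor product of $C^{M_b}_A$ with the identity. As the factors are admissible, $Z_\Sigma(M)=H^*(M_a)$. The algebra $E_a$ restricts onto $H^*(M_a)$, and the first assertion follows from Lemma \ref{centralizer}. The second follows from the Leray--Hirsch theorem.
\end{proof}

\begin{rem}
Toric Fano manifolds are admissible. Their quantum cohomology over $\Q[H_2(M)]$ is generated by $H^2(M)$ and is a domain, being a localization of a polynomial ring \cite{Bat,Giv}. Let $u$ have positive degree and commute with all $C_A^M$. Then cup product by $u$ commutes with all quantum products, so it equals $u*{}$. Thus $u$ is nilpotent in the quantum ring, and $u=0$.
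\end{rem}

\subsection{Flag manifolds and projective spaces}\label{notation}

From now on
\[
M=G/T\times\CP^{m_1}\times\dots\times\CP^{m_s}=K/L,
\]
with its invariant K\"ahler form in the class $c_1$. We recall some classical facts \cite{Bor,BGG}.

Let $W$ be the Weyl group of $G$, let $V=H^2(BT)=H^2(G/T)$, and let $S=\operatorname{Sym}V$. Then
\[
H^*(BG)=S^W,\qquad H^*(G/T)=S/(S^W_+),\qquad H^*(G/T)^W=\Q .
\]
Let $\alpha_1,\dots,\alpha_r\in V$ be the simple roots. Fix a positive definite $W$-invariant rational inner product on $V$.

The group $H_2(M)$ has a basis $\ell_1,\dots,\ell_{r+s}$, where $\ell_i$ is the class of a line in a fibre of a homogeneous bundle of projective spaces $p_i\colon M\to M'_i$.
\begin{itemize}
\item For $i\leq r$ the fibre is $\CP^1$, and
\[
h(\ell_i)=\frac{2(h,\alpha_i)}{(\alpha_i,\alpha_i)}\quad(h\in V),\qquad c_1(\ell_i)=2 .
\]
The image of $p_i^*$ consists of the classes fixed by the reflection in $\alpha_i$.
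\item The map $p_{r+a}$ forgets the factor $\CP^{m_a}$. We have $h(\ell_{r+a})=0$ for $h\in V$, and $c_1(\ell_{r+a})=m_a+1$.
\end{itemize}
A class is ample exactly when it is positive on every $\ell_i$. We abbreviate $C_{\ell_i}$ to $C_i$.

\begin{lemma}\label{lines}
We have $C^M_i=p_i^*p_{i*}$. A class in $H^*(M)$ which commutes with $C^M_1,\dots,C^M_{r+s}$ is constant. In particular $G/T$ and $\CP^m$ are admissible.
\end{lemma}

\begin{proof}
Since $M$ is homogeneous, all holomorphic spheres are regular. Those of class $\ell_i$ are the lines in the fibres of $p_i$. Two distinct points of a fibre lie on exactly one such line. So evaluation at two points maps the moduli space birationally onto $M\times_{M_i'}M$, which proves the formula.

Choose $v$ with $p_{i*}v=1$. If $u$ commutes with $C_i^M$, then $u=uC_i^M(v)=p_i^*p_{i*}(uv)$. A class in the image of every $p_i^*$ lies in $H^*(G/T)^W=\Q$.
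\end{proof}

\begin{lemma}\label{extremal}
Every active class is a sum of classes $\ell_i$. No $\ell_i$ is a sum of two active classes, and $C_i$ commutes with every $h\in H^2(P)$ such that $h(\ell_i)=0$.
\end{lemma}

\begin{proof}
The first assertion is Theorem \ref{mori}, and it implies the second. The third then follows from Lemma \ref{commute}.
\end{proof}

\section{The cohomology ring of $P$}

By Theorem \ref{split} and Lemma \ref{lines}, $H^*(P)$ is the tensor product over $R$ of an algebra $E_0$ belonging to $G/T$ and of algebras $E_1,\dots,E_s$ belonging to the projective spaces. We describe them in turn.

\subsection{The projective factors}

\begin{propos}\label{projective}
For $1\le a\le s$, the hyperplane class of $\CP^{m_a}$ has a lift $y_a\in H^2(P)$ which satisfies
\begin{equation}\label{monic}
y_a^{m_a+1}+b_{a,2}\,y_a^{m_a-1}+\dots+b_{a,m_a+1}=0,\qquad b_{a,j}\in H^{2j}(B).
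\end{equation}
\end{propos}

\begin{proof}
For any lift $y$, the classes $1,y,\dots,y^{m_a}$ form a basis of $E_a$. So $y$ satisfies a monic equation of degree $m_a+1$ over $R$. Adding to $y$ a class of $H^2(B)$ removes the coefficient of $y^{m_a}$.
\end{proof}

\subsection{The flag factor}

A linear lift $\sigma\colon V\to H^2(P)$ extends to a homomorphism of algebras $\sigma\colon S\to E_0$. For an orthogonal basis $e_1,\dots,e_r$ of $V$ put
\[
Q=\sum_k\frac{e_k^2}{(e_k,e_k)}\in S^W .
\]
This element does not depend on the basis.

\begin{lemma}\label{square}
The lift can be chosen so that $\sigma(Q)\in R$.
\end{lemma}

\begin{proof}
Start with any lift. The class $\sigma(Q)\in E_0$ has degree $4$ and restricts to zero on the fibre. By Theorem \ref{split},
\[
\sigma(Q)=b_0+\sum_kb_k\,\sigma(e_k),\qquad b_0\in H^4(B),\quad b_k\in H^2(B).
\]
Replace $\sigma(e_k)$ by $\sigma(e_k)-\frac12(e_k,e_k)b_k$. The image of $Q$ becomes $b_0+\frac14\sum(e_k,e_k)b_k^2$.
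\end{proof}

Fix such a lift. For $h\in V$ we write $h$ in place of $\sigma(h)$.

\begin{lemma}\label{leibniz}
For $i\leq r$ we have $\alpha_iC_i+C_i\alpha_i=2$ as operators on $H^*(P)$.
\end{lemma}

\begin{proof}
Let $h\in V$. The class $C_A(h)$ has degree $4-2c_1(A)$. By Lemma \ref{extremal} it vanishes unless $A$ is one of the $\ell_j$. For $j\leq r$ it is a constant, and restriction to a fibre shows that this constant is $p_j^*p_{j*}h=h(\ell_j)$. Hence
\[
h*h=h^2+\sum_{j\leq r}h(\ell_j)^2\,q^{\ell_j}.
\]
By associativity and $R$-bilinearity, and because $\sigma(Q)\in R$, every $u\in H^*(P)$ satisfies
\begin{equation}\label{toda}
\sum_k\frac{e_k*(e_k*u)}{(e_k,e_k)}=\sigma(Q)\,u+\sum_{j\leq r}\sum_k\frac{e_k(\ell_j)^2}{(e_k,e_k)}\,q^{\ell_j}u .
\end{equation}
Choose the orthogonal basis with $e_1=\alpha_i$. Then $e_1(\ell_i)=2$, and $e_k(\ell_i)=0$ for $k>1$. Since $\ell_i$ is not a sum of two active classes, the coefficient of $q^{\ell_i}$ in \eqref{toda} reads
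\[
\frac{2}{(\alpha_i,\alpha_i)}\,(\alpha_iC_i+C_i\alpha_i)(u)=\frac{4}{(\alpha_i,\alpha_i)}\,u .\qedhere
\]
\end{proof}

\begin{propos}\label{invariants}
We have $\sigma(S^W)\subset R$.
\end{propos}

\begin{proof}
Let $f\in S^W$ and $i\leq r$. By Lemma \ref{leibniz},
\[
C_i\alpha_i^2=(2-\alpha_iC_i)\alpha_i=2\alpha_i-\alpha_i(2-\alpha_iC_i)=\alpha_i^2C_i .
\]
By Lemma \ref{extremal}, $C_i$ also commutes with the elements of $V$ orthogonal to $\alpha_i$. Together with $\alpha_i^2$, these generate the polynomials invariant under the reflection in $\alpha_i$. So $C_i$ commutes with $\sigma(f)$.

For $i>r$, the operator $C_i$ commutes with all of $\sigma(S)$, again by Lemma \ref{extremal}. Thus $\sigma(f)\in Z_\Sigma(P)$ for $\Sigma=\{\ell_1,\dots,\ell_{r+s}\}$. Lemma \ref{lines} says that $Z_\Sigma(M)=\Q$, and Lemma \ref{centralizer} then gives $Z_\Sigma(P)=R$.
\end{proof}

\subsection{Arbitrary bases}\label{main}

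The universal $K$-bundle with fibre $M$ is $BL\to BK$. We regard $H^*(BK)$ as a subring of $H^*(BL)$, which is a free module over it.

\begin{theorem}\label{ring}
Let $\pi\colon P\to B$ be a Hamiltonian bundle with fibre $M=K/L$ as in Section \ref{notation}, over any connected CW complex. There is a unique pair of homomorphisms of graded algebras
\[
\varphi\colon H^*(BK)\to H^*(B),\qquad\Phi\colon H^*(BL)\to H^*(P)
\]
such that $\Phi$ extends $\pi^*\varphi$ and is compatible with the restrictions to $H^*(M)$. It induces an isomorphism of $H^*(B)$-algebras
\[
H^*(B)\otimes_{H^*(BK)}H^*(BL)\cong H^*(P).
\]
\end{theorem}

\begin{proof}
Any such pair induces an isomorphism, by the Leray--Hirsch theorem. We have $H^*(BK)=S^W[c_{a,j}]$, where the $c_{a,j}$ with $2\leq j\leq m_a+1$ are the Chern classes of $SU(m_a+1)$. The ring $H^*(BL)$ is the quotient of $S[c_{a,j},y_a]$ by the relations \eqref{monic} with $c_{a,j}$ in place of $b_{a,j}$.

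\emph{Uniqueness.} Let $h\in H^2(BL)$. The trace of $h$ on the free $H^*(BK)$-module $H^*(BL)$ lies in $H^2(BK)=0$. So $\Phi(h)$ has trace zero on the free $H^*(B)$-module $H^*(P)$. Two lifts of a class in $H^2(M)$ differ by some $b\in H^2(B)$, and their traces differ by $\chi(M)\,b$. Hence $\Phi$ is determined on $V$ and on the $y_a$. The classes $\varphi(c_{a,j})$ are then determined by \eqref{monic}, because the powers $\Phi(y_a)^j$ with $0\le j\leq m_a$ are independent over $H^*(B)$.

\emph{Existence.} If $B$ is a closed oriented manifold we may take the bundle to be smooth. Propositions \ref{projective} and \ref{invariants} then provide the pair: $\Phi$ is $\sigma$ on $S$, and sends $y_a$ to $y_a$ and $c_{a,j}$ to $b_{a,j}$.

A finite complex is homotopy equivalent to a compact smooth domain in a Euclidean space, and such a domain is a retract of its double. So every bundle over a finite complex is pulled back from one over a closed oriented manifold, and we pull back the pair.

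For general $B$, the pairs over the finite connected subcomplexes are compatible, by uniqueness. Rational cohomology is dual to homology. Therefore $H^*(B)$ and $H^*(P)$ are, in each degree, the inverse limits of the corresponding groups over these subcomplexes, and the pairs assemble.
\end{proof}

\subsection{Homotopy groups}

A subscript $\Q$ denotes rationalization.

\begin{theorem}\label{homotopy}
After fibrewise rationalization, every Hamiltonian bundle with fibre $M=K/L$ over a connected CW complex is a pull-back of $BL_\Q\to BK_\Q$. For every $k\geq1$, the groups $\pi_k(\Ham(M))\otimes\Q$ and $\pi_k(K)\otimes\Q$ have the same image in $\pi_k(\aut(M))\otimes\Q$.
\end{theorem}

\begin{proof}
The spaces $BK_\Q$ and $BL_\Q$ are products of Eilenberg--MacLane spaces of even degree. Homotopy classes of maps into them correspond to homomorphisms of rational cohomology algebras. So $\varphi$ and $\Phi$ are induced by maps $f\colon B\to BK_\Q$ and $F\colon P\to BL_\Q$, and the resulting square commutes up to homotopy. By homotopy lifting we may assume that $F$ covers $f$.

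On a fibre, $F$ gives a map $F_0\colon M\to M_\Q$. This map and the rationalization map become homotopic after composition with $M_\Q\to BL_\Q$. They therefore differ by the action of an element of $[M,\Omega BK_\Q]$. This group is a product of odd cohomology groups of $M$, so it is trivial. Thus $F_0$ is homotopic to the rationalization map, which proves the first assertion.

Now take $B=S^{k+1}$, and let $P$ be the bundle given by an element of $\pi_k(\Ham(M))$. We have shown that its class in
\[
\pi_{k+1}(B\aut(M_\Q))=\pi_k(\aut(M))\otimes\Q
\]
is the image of $[f]\in\pi_{k+1}(BK_\Q)=\pi_k(K)\otimes\Q$. The reverse inclusion of images is clear from \eqref{three}.
\end{proof}

\begin{rem}
Let $2d_1,\dots,2d_{r+s}$ be the degrees of the defining relations of $H^*(M)$. For odd $k$ the group $\pi_k(\aut(M))\otimes\Q$ has dimension $\sum_j\dim H^{2d_j-1-k}(M)$, diminished by $r+s$ when $k=1$; see \cite{Mei}. For complete flags in $\mathbb C^4$ we obtain the following dimensions.
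\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$k$ & $1$ & $3$ & $5$ & $7$\\
\hline
$\pi_k(\aut(M))\otimes\Q$ & $11$ & $9$ & $4$ & $1$\\
\hline
image of $\pi_k(\Ham(M))\otimes\Q$ & $0$ & $1$ & $1$ & $1$\\
\hline
\end{tabular}
\end{center}
\end{rem}

\subsection{Characteristic classes and torus actions}

The \emph{coupling class} $\Omega\in H^2(P)$ is the unique lift of $[\omega]$ with $\pi_*\Omega^{n+1}=0$. The \emph{Reznikov classes} are $\kappa_k=\pi_*\Omega^{n+k}\in H^{2k}(B)$. For projective space \cite{Rez}, and for a generic coadjoint orbit of $SU(N)$ \cite{GKT}, the classes $\kappa_2,\dots,\kappa_N$ are algebraically independent in $H^*(B\Ham(M))$. The monotone complete flag manifold behaves differently.

\begin{corol}\label{kappa}
Restriction to $BK$ is injective on the subring of $H^*(B\Ham(M))$ generated by the $\kappa_k$. If $M=G/T$, then $\kappa_k=0$ in $H^*(B\Ham(M))$ for every odd $k$.
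\end{corol}

\begin{proof}
Apply Theorem \ref{ring} to the universal Hamiltonian bundle. By uniqueness, $\varphi$ followed by restriction to $BK$ is the identity. The maps $\pi_*\Phi$ and $\varphi\,\pi_*$ are $H^*(BK)$-linear. They agree on a homogeneous basis of $H^*(BL)$, since its elements have degree at most $2n$. So they are equal. Hence $\Phi$ sends the coupling class to the coupling class, and all $\kappa_k$ lie in the image of $\varphi$. This proves the first assertion.

For $M=G/T$, the coupling class of $BT\to BG$ is the sum of the positive roots. The longest element of $W$ acts on $BT$ over $BG$. It changes the sign of this class and has degree $(-1)^n$ on the fibres. So $\kappa_k=(-1)^k\kappa_k$ in $H^*(BG)$.
\end{proof}

\begin{corol}\label{torus}
If a torus $U$ acts effectively on $M=K/L$ by symplectomorphisms, then $\dim U\leq\operatorname{rank}K$.
\end{corol}

\begin{proof}
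The action is Hamiltonian. Apply Theorem \ref{ring} to the Borel construction $P\to BU$. We claim that $\varphi$ extends to $H^*(BT_K)$, where $T_K$ is a maximal torus of $K$.

On $S^W$ an extension is given by $\Phi|_S$ followed by restriction to a fixed point. It remains to factor the monic polynomial $f_a(t)$ of \eqref{monic} into linear factors over $H^*(BU)$. On a fixed component $Y$, the class $y_a$ restricts to the sum of a class $\lambda_Y\in H^2(BU)$ and a class in $H^2(Y)$. Since $H^*(P)$ is free over $H^*(BU)$, the localization theorem shows that restriction to the fixed set is injective. So $\prod_Y(y_a-\lambda_Y)^{n+1}=0$. The powers $1,y_a,\dots,y_a^{m_a}$ are independent, so division with remainder shows that $f_a(t)$ divides $\prod_Y(t-\lambda_Y)^{n+1}$. The claim follows by unique factorization.

Thus $\kappa_2\in H^4(BU)$ is a quadratic form on the Lie algebra of $U$ of rank at most $\operatorname{rank}K$. Its value at $\xi$ is a fixed non-zero multiple of $\int_MH_\xi^2\,\omega^n$, where $H_\xi$ is the Hamiltonian of $\xi$ with mean value zero. As the action is effective, this form is definite, and its rank is $\dim U$.
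\end{proof}

\end{document}
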